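\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Uniqueness of the self-similar corotational wave map\\ in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}\maketitle

\begin{abstract}
We prove that in every sufficiently high dimension $d$, odd or even, the explicit profile $2\arctan(y/\sqrt{d-2})$ is, up to symmetry, the only smooth self-similar corotational wave map from $\mathbb R^{1+d}$ into $\mathbb S^d$. Biernat, Bizo\'n, and Maliborski conjectured this for all $d\ge7$; our result leaves finitely many dimensions open. For the companion Yang--Mills equation, an additional profile was recently found by detecting a sign change of the nonanalytic amplitude at the light cone. Uniqueness requires control of the whole nonlinear shooting family. We obtain it by showing that, in a suitable variable, the Taylor coefficients of every other shot have one sign and grow fast enough to force a singularity at the light cone.
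\end{abstract}

\section{Introduction}

Equivariant wave maps and Yang--Mills fields are the two standard geometric models of energy-supercritical blowup. Both have an explicit stable self-similar solution in every supercritical dimension. To know which other self-similar singularities can occur, one needs the complete list of smooth profiles.

For corotational maps from $(d+1)$-dimensional Minkowski spacetime into $\mathbb S^d$, the polar angle $u(t,r)$ satisfies
\[
u_{tt}=u_{rr}+\frac{d-1}{r}u_r-\frac{d-1}{2r^2}\sin 2u .
\]
The ansatz $u=f(y)$, $y=r/(T-t)$, leads to
\begin{equation}\label{eq:profile}
(1-y^2)f''+\Bigl(\frac{d-1}{y}-2y\Bigr)f'-\frac{d-1}{2y^2}\sin 2f=0 .
\end{equation}
By a \emph{profile} we mean a nonconstant solution $f\in C^\infty[0,1]$ with $f(0)\in\pi\mathbb Z$. We identify profiles related by $f\mapsto-f$ and $f\mapsto f+\pi$, and take $f(0)=0$.

The solutions regular at the origin form a one-parameter family of \emph{shots},
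\begin{equation}\label{eq:shot}
f(y;a)=ay+O(y^3).
\end{equation}
Each is determined by $a$, and is odd and analytic near $y=0$. This follows by applying the local existence and uniqueness theorem for regular singular systems in~\cite{BFM} to $f/y$ and its derivative; see also~\cite{BBM}. We may assume $a>0$. The slope $a_0=2/\sqrt{d-2}$ gives the explicit profile
\begin{equation}\label{eq:f0}
f_0(y)=2\arctan\frac{y}{\sqrt{d-2}},
\end{equation}
found for $d\ge4$ by Biernat and Bizo\'n~\cite{BB}. The classification problem asks which other shots are smooth at the light cone $y=1$.

\paragraph{Wave maps.}
For $3\le d\le6$ there are infinitely many profiles~\cite{B00,BBM}, and numerical evidence indicates that the first excited one lies at the threshold of blowup. Biernat, Bizo\'n, and Maliborski~\cite{BBM} conjectured that $f_0$ is the only profile for $d\ge7$. In the harmonic map heat flow, self-similar shrinkers are known to disappear at this dimension~\cite{BW}. The wave problem has an additional difficulty. The indicial exponents at $y=1$ are $0$ and $(d-1)/2$, so a shot that is not smooth still has about $d/2$ derivatives there.

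\paragraph{Yang--Mills fields.}
The same difficulty arises for the $SO(d)$ Yang--Mills equation. In odd dimensions, smoothness imposes an algebraic condition on the endpoint value~\cite{CST}, and for $d\ge11$ the classification becomes a root-counting problem~\cite{BGW}. Two profiles are explicit. A third was constructed by Bizo\'n and Kluszczy\'nski~\cite{BK} for odd $d\ge11$ and by Bizo\'n~\cite{B26} for even $d\ge12$, where no algebraic reduction is available. These proofs locate a sign change of the obstruction to smoothness. They give lower bounds on the number of profiles, but do not exclude further ones.

\medskip
In this paper we prove that \emph{there is a $d_0$ such that $f_0$ is the only profile of~\eqref{eq:profile} for every $d\ge d_0$} (Theorem~\ref{thm:main}). The proof does not distinguish between odd and even dimensions. We have not computed $d_0$, and the conjecture remains open for $7\le d<d_0$. The Yang--Mills count is not addressed here.

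Our starting point is the method of~\cite{BK,B26}, where the sign of a connection coefficient is read off from inequalities between consecutive Taylor coefficients. Ratio estimates of a related kind underlie the mode stability proof in~\cite{CDG}. In these works the recurrence comes from the linearization about an explicit profile. We apply the idea to the nonlinear equation, for all slopes at once. There are two cases:
\begin{itemize}
\item For $a<a_0$, the coefficients grow rapidly from the start, and the nonlinear terms can be bounded in absolute value.
\item For $a>a_0$, the coefficients may decrease for an arbitrarily long time before they grow, and the nonlinear terms cannot be neglected. We pass to the \emph{square} of the normalized derivative of $f$. An energy identity then gives every nonlinear term a favorable sign.
\end{itemize}

Section~\ref{sec:reduction} introduces the expansion and the criterion for loss of smoothness. Section~\ref{sec:signs} derives the two recurrences and proves the theorem. The appendices contain the initial inequalities and the inductions.

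\section{Reduction to Taylor coefficients}\label{sec:reduction}

Put $\delta=1/(d-1)$. Throughout, $\delta>0$ is sufficiently small, and $O(\delta)$ denotes a quantity bounded by an absolute constant times $\delta$. In particular, such bounds are uniform in $a$ and in the index of a Taylor coefficient.

\subsection{An expansion adapted to the shot}

Let $X=y^{-2}$, $z=y^2f'$, $\zeta=y\sin f\cos f$, and $\Sigma=\sin^2f$. Then
\begin{equation}\label{eq:Xsystem}
\zeta=(1-2\delta)z-2\delta(X-1)z_X,\qquad
\zeta+2X\zeta_X=(2\Sigma-1)z,\qquad
\Sigma_X=-z\zeta .
\end{equation}
The first equation is~\eqref{eq:profile}, and the other two are identities. Define
\[
b=\frac{a^2-3\delta}{1+3\delta}>-1,\qquad
\sigma=\frac{c}{X+b}=\frac{cy^2}{1+by^2},\qquad D=\sigma\frac{d}{d\sigma},
\]
where the scale $c>0$ will be chosen below. We write
\[
z=\frac ac\,\sigma\varphi,\qquad \zeta=\frac ac\,\sigma\chi,\qquad
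\beta=\frac bc,\qquad \mu=\frac{(1+b)\delta}{c},\qquad
\alpha=\frac{a^2}{c}=\beta+3\mu .
\]
Thus $\varphi=(1+by^2)f'/a$, and the interval $0\le y\le1$ corresponds to $0\le\sigma\le\sigma_c:=\delta/\mu$. System~\eqref{eq:Xsystem} becomes
\begin{equation}\label{eq:system}
\begin{split}
&\chi=(1+2\delta D)\varphi-2\mu\sigma(D+1)\varphi,\\
&\bigl[2(1-\beta\sigma)D+1-2\beta\sigma\bigr]\chi=(1-2\Sigma)\varphi,\\
&D\Sigma=\alpha\sigma\varphi\chi,
\end{split}
\end{equation}
with $\varphi(0)=\chi(0)=1$ and $\Sigma(0)=0$.

For a power series $h$ we denote by $h_n$ the coefficient of $\sigma^n$. The choice of $b$ makes $\varphi_1=0$, and hence
\begin{equation}\label{eq:tails}
\varphi=1-T,\qquad \chi=1-2\mu\sigma-S,\qquad
\Sigma=\alpha\sigma-\alpha\mu\sigma^2-V,
\end{equation}
where $T,S=O(\sigma^2)$ and $V=O(\sigma^3)$. At order $\sigma^2$ we find
\begin{equation}\label{eq:T2}
T_2=\frac{3\mu(\beta-\mu)}{2(1+5\delta)} .
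\end{equation}
The difference $\beta-\mu$ has the sign of $a-a_0$. For the explicit profile, $b=1/(d-2)$ and $\varphi\equiv1$.

\subsection{Loss of smoothness}

\begin{lemma}\label{lem:criterion}
Let $h=\varphi$ or $h=\varphi^2$. Suppose that the coefficients $h_n$, $n\ge2$, have one sign and that
\[
|h_n|\ge\varepsilon\, n^{-M}\sigma_c^{-n}\qquad(n\ge2)
\]
for some $\varepsilon,M>0$, which may depend on $a$ and $d$. Then the shot is not a profile.
\end{lemma}

\begin{proof}
Suppose it is. Then $h$ is real analytic on $[0,\sigma_c)$ and smooth on $[0,\sigma_c]$. Its Taylor series has a radius of convergence in $(0,\sigma_c]$. By Pringsheim's theorem~\cite[Theorem~IV.6]{FS}, a series whose coefficients eventually have one sign is singular at the positive point of its circle of convergence. The radius is therefore $\sigma_c$. For an integer $j\ge M+2$, monotone convergence now gives $|h^{(j)}(\sigma)|\to\infty$ as $\sigma\to\sigma_c^-$, a contradiction.
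\end{proof}

\section{Signs and growth of the coefficients}\label{sec:signs}

We use the notation
\[
\omega_n=1+(2n+1)\delta .
\]

\subsection{The case $a<a_0$}

Choose $c=(1+b)\delta$. Then $\mu=1$, $-3<\beta<1$, $\alpha=\beta+3$, and $\sigma_c=\delta$. Moreover, $T_2<0$. The first and third equations of~\eqref{eq:system} give
\begin{equation}\label{eq:SV}
S_n=(1+2n\delta)T_n-2nT_{n-1},\qquad
V_n=\frac\alpha n\bigl[S+(1-2\sigma)T-TS\bigr]_{n-1}.
\end{equation}
Inserting these into the second equation, we obtain for $n\ge3$
\begin{equation}\label{eq:Trec}
\begin{split}
\omega_nT_n={}&\Bigl[2n+1+\beta\bigl(1+2(n-1)\delta\bigr)
-\frac\alpha n\Bigl(1+2\delta+\frac{2(1-\delta)}{n}\Bigr)\Bigr]T_{n-1}\\
&-\Bigl[2\beta(n-1)-\frac{3\alpha}{n}\Bigr]T_{n-2}+\frac{N_n}{n},
\qquad N_n=\frac\alpha n(TS)_{n-1}+(VT)_n .
\end{split}
\end{equation}

\begin{proposition}\label{prop:small}
For all sufficiently small $\delta$ and all $0<a<a_0$,
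\[
\frac{2n-2.1}{\omega_n}\le\frac{T_n}{T_{n-1}}\le\frac{2n+3}{\omega_n}\qquad(n\ge3).
\]
\end{proposition}

The proof is given in~\ref{app:small}.

\subsection{The case $a>a_0$}

Now choose $c=b$. Then
\[
\beta=1,\qquad \delta<\mu<1,\qquad \alpha=1+3\mu,
\]
and we put $\nu=\mu-\delta>0$. The limit $a\to\infty$ corresponds to $\nu\to0$. Eliminating $\chi$ from~\eqref{eq:system} gives
\begin{equation}\label{eq:P}
P\varphi+W\varphi=0,
\end{equation}
where
\begin{align*}
P&=2(\delta-\mu\sigma)(1-\sigma)D^2+\bigl[1-\sigma+\delta(1-2\sigma)-\mu\sigma(5-6\sigma)\bigr]D,\\
W&=\Sigma-\sigma-\mu\sigma(3-4\sigma)=w\sigma^2-V,\qquad w=3\mu(1-\mu).
\end{align*}
On coefficients, $P$ acts by
\[
(Ph)_n=n\omega_nh_n-(n-1)\bigl[1+2n\delta+(2n+3)\mu\bigr]h_{n-1}+2\mu(n-2)(n+1)h_{n-2}.
\]

\paragraph{Passing to the square.}
Set
\[
\Theta=1-\varphi^2,\qquad K=(1-\sigma)(D\varphi)^2 .
\]
Then $\Theta_0=\Theta_1=0$ and $\Theta_2=w/(1+5\delta)>0$. Since $\varphi\chi=[1+\delta D-\mu\sigma(D+2)]\varphi^2$, the series $V$ depends \emph{linearly} on $\Theta$:
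\begin{equation}\label{eq:V}
V_{n+1}=\frac{\alpha}{n+1}\bigl[(1+n\delta)\Theta_n-\mu(n+1)\Theta_{n-1}\bigr]\qquad(n\ge2).
\end{equation}
Multiplying~\eqref{eq:P} by $2\varphi$ and by $D\varphi$, respectively, yields
\begin{align}
&P\Theta=2W(1-\Theta)+4(\mu\sigma-\delta)K,\label{eq:Theta}\\
&(1+\delta-5\mu\sigma)K+(\delta-\mu\sigma)DK=\tfrac12W\,D\Theta .\label{eq:energy}
\end{align}
The factor $\mu\sigma-\delta$ in~\eqref{eq:Theta} has coefficients of both signs. We remove this difficulty with the energy identity~\eqref{eq:energy}, which reads
\begin{equation}\label{eq:Krec}
\bigl(1+(n+1)\delta\bigr)K_n=\mu(n+4)K_{n-1}+\tfrac12(W\,D\Theta)_n .
\end{equation}
Using it to eliminate $K_n$ from~\eqref{eq:Theta}, we obtain for $n\ge3$
\begin{equation}\label{eq:key}
\begin{split}
(P\Theta)_n={}&-2V_n-2w(1+\eta_{n,2})\Theta_{n-2}\\
&+2\sum_{j=3}^{n-2}(1+\eta_{n,j})V_j\Theta_{n-j}
+\frac{4\mu(1-3\delta)}{1+(n+1)\delta}K_{n-1},
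\qquad \eta_{n,j}=\frac{(n-j)\delta}{1+(n+1)\delta}.
\end{split}
\end{equation}
The first line is linear in $\Theta$. The second is nonnegative as long as the earlier coefficients of $\Theta$, $V$, and $K$ are nonnegative. We therefore need no upper bound on its size.

\paragraph{Two comparison ratios.}
Let
\[
R_n=\frac{\Theta_n}{\Theta_{n-1}},\qquad
q_n=\frac{\mu(n+1)}{1+n\delta},\qquad
\ell_n=\frac{2n}{2n+3}.
\]
By~\eqref{eq:V}, the inequality $R_n\ge q_n$ keeps $V_{n+1}$ nonnegative. The inequality $R_n\ge\ell_n$ does the same for $K$, as we show in~\ref{app:large}.

\begin{proposition}\label{prop:large}
For all sufficiently small $\delta$ and all $a>a_0$,
\[
R_n\ge q_n\quad(n\ge3),\qquad R_n\ge\ell_n\quad(n\ge8).
\]
\end{proposition}

The indices $n\le8$ are checked in~\ref{app:initial}, and the induction is carried out in~\ref{app:large}. We can now state and prove the main result.

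\begin{theorem}\label{thm:main}
There is a $d_0$ such that, for every $d\ge d_0$, each nonconstant solution $f\in C^\infty[0,1]$ of~\eqref{eq:profile} with $f(0)\in\pi\mathbb Z$ has the form
\[
f(y)=k\pi\pm2\arctan\frac{y}{\sqrt{d-2}},\qquad k\in\mathbb Z .
\]
\end{theorem}

\begin{proof}
By symmetry, $f$ is a shot~\eqref{eq:shot} with $a>0$. Take $d_0$ so large that Propositions~\ref{prop:small} and~\ref{prop:large} apply.

If $a<a_0$, all $T_n$ with $n\ge2$ are negative, and
\[
\frac{T_n}{T_{n-1}}\ge\frac{2n-2.1}{\omega_n}=\frac1{\sigma_c}\,\frac{2n-2.1}{2n+d}.
\]
If $a>a_0$, all $\Theta_n$ with $n\ge2$ are positive, and
\[
\frac{\Theta_n}{\Theta_{n-1}}\ge q_n=\frac1{\sigma_c}\,\frac{n+1}{n+d-1}.
\]
In either case, multiplying the ratios gives the hypothesis of Lemma~\ref{lem:criterion}, with $h=\varphi$ or $h=\varphi^2$. Hence $a=a_0$ and $f=f_0$.
\end{proof}

The profile $f_0$ is nonlinearly stable in all supercritical dimensions~\cite{G}. Theorem~\ref{thm:main} thus shows that for $d\ge d_0$ there is no unstable smooth self-similar corotational solution. In particular, the threshold mechanism observed in~\cite{BBM} for $3\le d\le6$ cannot operate in high dimensions. This agrees with the qualitative change of the threshold dynamics announced there.

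\appendix
\renewcommand{\thesection}{Appendix~\Alph{section}}
\renewcommand{\thesubsection}{\Alph{section}.\arabic{subsection}}
\renewcommand{\theequation}{\Alph{section}.\arabic{equation}}
\renewcommand{\thetheorem}{\Alph{section}.\arabic{theorem}}

\section{Coefficient estimates for $a<a_0$}\label{app:small}

Write $r_n=T_n/T_{n-1}$ and $\omega_nr_n=2n+1+e_n$. Proposition~\ref{prop:small} is the statement
\begin{equation}\label{eq:e}
-3.1\le e_n\le2 .
\end{equation}
It holds for $n=3$, since $e_3=\frac49\beta-\frac53+O(\delta)$. Let $n\ge4$ and assume~\eqref{eq:e} for smaller indices. Dividing~\eqref{eq:Trec} by $T_{n-1}$ gives
\begin{equation}\label{eq:erec}
e_n=\beta\,\frac{1+e_{n-1}}{2n-1+e_{n-1}}
-\frac\alpha n\Bigl(1+\frac2n-\frac3{r_{n-1}}\Bigr)
+\frac{N_n}{nT_{n-1}}+O(\delta).
\end{equation}
The known ratios satisfy $r_j\ge3.8$. For $n=4$, the first term on the right lies in $[-1,1.62]$, the second lies in $[-1.5,0]$, and $N_4=0$. So~\eqref{eq:e} holds. For $n\ge5$, the first two terms lie in $[-0.82,1.07]$ and $[-1.12,0]$. It suffices to prove
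\begin{equation}\label{eq:Nbound}
|N_n|\le3.1\,|T_{n-1}| .
\end{equation}

\paragraph{A convolution bound.}
For $2\le k\le l$ and $k+l\le n-1$,
\[
\frac{T_kT_l}{T_2T_{k+l}}=\frac1{r_{l+1}r_{l+2}}\prod_{j=3}^k\frac{r_j}{r_{l+j}} .
\]
Since $l+j\ge2j$ and $(2m-2.1)/\omega_m$ increases with $m$,
\[
\frac{r_j}{r_{l+j}}\le\frac{(2j+3)\,\omega_{2j}}{(4j-2.1)\,\omega_j}
=1-\frac{2j-5.1-(14.2j+5.1)\delta}{(4j-2.1)\,\omega_j}.
\]
For small $\delta$ this is at most $1$ for $j\ge3$, and at most $1-1/(4\omega_j)\le1-2/j$ for $j\ge9$. The product is therefore at most $\min(1,Ck^{-2})$, with an absolute constant $C$. Also $1/r_m\le(2m-2.1)^{-1}+2\delta$. Summing over $k$, we get for $m\le n-1$
\begin{equation}\label{eq:conv}
\frac{(T^2)_m}{T_2T_m}\le\sum_{k\ge2}\frac{2}{(2k-0.1)(2k+1.9)}+O(\delta)=\frac1{3.9}+O(\delta)\le0.3 .
\end{equation}

\paragraph{The nonlinear term.}
We have $S_2=(1+4\delta)T_2$. For $m\ge3$, we have $S_m=(1+e_m-\delta r_m)T_{m-1}$ with $0<\delta r_m<1$, so $|S_m|\le0.82|T_m|$. Consequently,
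\[
|S_m|\le1.01|T_m|,\qquad |S_m+T_m-2T_{m-1}|\le2.4|T_m|\qquad(2\le m\le n-1).
\]
By~\eqref{eq:T2}, $|T_2|\le6$ and $\alpha|T_2|\le\frac32(3+\beta)(1-\beta)\le6$. Equations~\eqref{eq:SV} and~\eqref{eq:conv} now give
\[
|V_k|\le\frac\alpha k(2.4+1.01\cdot1.8)|T_{k-1}|\le1.5\,\alpha|T_{k-1}|\qquad(3\le k\le n).
\]
Hence
\[
|N_n|\le\Bigl(\frac{1.01}{5}+1.5\Bigr)\alpha\,(T^2)_{n-1}\le1.702\cdot1.8\,|T_{n-1}|,
\]
which proves~\eqref{eq:Nbound} and Proposition~\ref{prop:small}.

\section{The first coefficients for $a>a_0$}\label{app:initial}

Let $\vartheta_n=\Theta_n/\Theta_2$ and
\begin{equation}\label{eq:gamma}
\gamma_n=n(n-2)\vartheta_n-(n-1)\bigl(n-\tfrac52\bigr)\vartheta_{n-1}\qquad(n\ge3).
\end{equation}
By~\eqref{eq:V}, \eqref{eq:Krec}, and~\eqref{eq:key}, each $\vartheta_n$ is a polynomial in $\mu$ whose coefficients are continuous in $\delta\ge0$.

\begin{lemma}\label{lem:initial}For all sufficiently small $\delta$ and $0\le\mu\le1$:
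\begin{enumerate}
\item[(i)] $\vartheta_n>(n+1)\mu\,\vartheta_{n-1}$ for $3\le n\le8$;
\item[(ii)] $\gamma_3$, $\gamma_4$, $\gamma_5+\gamma_3/4$, $\gamma_6+\gamma_3/10$, and $\gamma_7$ are positive;
\item[(iii)] $R_8>\ell_8=16/19$;
\item[(iv)] $R_7<1$ and $R_8<1$ if $\mu\le0.05$;
\item[(v)] $R_8>0.859$ if $\mu\ge0.05$, $R_8>0.89$ if $\mu\ge0.06$, and $R_8>1$ if $\mu\ge0.075$.
\end{enumerate}
\end{lemma}

\begin{proof}
These are finitely many strict inequalities on compact intervals, so it is enough to check them at $\delta=0$. There the recurrences give $\vartheta_2=1$ and
\begin{align*}
9\vartheta_3&=4+48\mu,\\
18\vartheta_4&=5+15\mu+810\mu^2,\\
15\vartheta_5&=3+4\mu+37\mu^2+6996\mu^3,\\
135\vartheta_6&=21+21\mu+98\mu^2-2751\mu^3+783531\mu^4,\\
945\vartheta_7&=120+136\mu+1264\mu^2-14808\mu^3-665784\mu^4+79564032\mu^5,\\
840\vartheta_8&=90+134\mu+1877\mu^2+3519\mu^3-359483\mu^4-13419093\mu^5+1171369116\mu^6 .
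\end{align*}
We write $u=20\mu$.

(i) For $u\le1.2$, the constant term of $\vartheta_n-(n+1)\mu\vartheta_{n-1}$ exceeds the sum of the absolute values of its negative terms. For $u\ge1.2$, its expansion in powers of $u-1.2$ has positive coefficients.

(ii) We have $\gamma_3=\frac13+\frac45u$ and $\gamma_4=\frac29-\frac{13}{15}u+\frac9{10}u^2$, which has negative discriminant. Rounding downward,
\begin{align*}
\gamma_5+\gamma_3/4&\ge0.3055-0.0167u-1.0325u^2+0.8745u^3,\\
\gamma_6+\gamma_3/10&\ge0.2666+0.0333u-0.0644u^2-1.0814u^3+0.8705u^4,\\
\gamma_7&\ge0.2444-1.1336u^4+0.9208u^5 .
\end{align*}
The right-hand sides are positive by the arithmetic--geometric mean inequality. For the first, use $u\le0.534+0.521u^3$ and $u^2\le0.214+0.834u^3$. For the second, use $u^2\le(u+u^3)/2$ and $u^3\le0.2212+0.78125u^4$. For the third, use $u^4\le0.2+0.8u^5$.

(iii) Similarly,
\[
10^6\bigl(\vartheta_8-\tfrac{16}{19}\vartheta_7\bigr)\ge208+1916u+2770u^2+2173u^3-27149u^5+21788u^6 .
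\]
Positivity follows from $u^j+(5-j)u^6\ge(6-j)u^5$ for $j=1,2,3$.

(iv) For $u\le1$,
\begin{align*}
\vartheta_6-\vartheta_7&\ge0.028-0.002u^2-0.001u^3+0.040u^4-0.027u^5>0,\\
\vartheta_7-\vartheta_8&\ge0.019-0.001u-0.003u^2-0.003u^3-0.002u^4+0.031u^5-0.022u^6>0 .
\end{align*}

(v) The polynomials $\vartheta_8-0.859\vartheta_7$, $\vartheta_8-0.89\vartheta_7$, and $\vartheta_8-\vartheta_7$ have positive coefficients when expanded at $u=1$, $1.2$, and $1.5$, respectively.
\end{proof}

\section{Coefficient estimates for $a>a_0$}\label{app:large}

Since $q_n\le(n+1)\mu$, Lemma~\ref{lem:initial} proves Proposition~\ref{prop:large} for $n\le8$. Let $n\ge9$ and assume the proposition for smaller indices. Then $\Theta_j>0$ for $2\le j<n$, and $V_j\ge0$ for $j\le n$.

\subsection{The ratio inequality}

We first show that $K_{n-1}\ge0$. Put $A=\sigma^{-2}D\Theta$. Then
\[
K=\Bigl(\tfrac12\sigma^2\,\sqrt{1-\sigma}\,A\,(1-\Theta)^{-1/2}\Bigr)^2,
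\qquad
\bigl(\sqrt{1-\sigma}\,A\bigr)'=\frac{\Theta_2}{\sqrt{1-\sigma}}\sum_{j\ge3}\gamma_j\sigma^{j-3}.
\]
The coefficient $K_{n-1}$ involves only $\Theta_2,\dots,\Theta_{n-3}$. For $8\le j<n$, the bound $R_j\ge\ell_j$ implies $\gamma_j\ge0$, because
\[
2j^2(j-2)-(2j+3)(j-1)\bigl(j-\tfrac52\bigr)=\tfrac12(11j-15)>0 .
\]
By Lemma~\ref{lem:initial}(ii), only $\gamma_5$ and $\gamma_6$ can be negative. The coefficients $c_i$ of $(1-\sigma)^{-1/2}$ satisfy $c_{i+2}\ge\frac38c_i$ and $c_{i+3}\ge\frac5{16}c_i$. Since $\frac14\cdot\frac83+\frac1{10}\cdot\frac{16}5<1$, the contribution of $\gamma_3$ dominates those of $\gamma_5$ and $\gamma_6$. Thus $\sqrt{1-\sigma}\,A$ has nonnegative coefficients to the required order. So does $(1-\Theta)^{-1/2}$, and therefore $K_{n-1}\ge0$.

We may now discard the second line of~\eqref{eq:key}, keeping only $2V_3\Theta_{n-3}$. Write $R=R_{n-1}$. The bound $R\ge q_{n-1}$ gives $2w\eta_{n,2}/R\le6\delta$. Using~\eqref{eq:V} for $V_n$ and dividing by $n\Theta_{n-1}$, we obtain
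\begin{equation}\label{eq:ratio}
\omega_nR_n\ge1+2(n-1)\delta+(2n+1)\mu-\frac{(2n-2)\mu}{R}
-\frac1n\Bigl(p_n-\frac{12\mu^2+E_n}{R}\Bigr),
\end{equation}
where
\[
p_n=\alpha\Bigl(1+\frac2n\Bigr)+14\delta .
\]
Here $E_n$ may be any number in $[0,2V_3/R_{n-2}]$. We take $E_n=0$, except in two steps where $E_n=2V_3=2\alpha\mu(1-\mu)+O(\delta)$. For both choices the right-hand side increases with $R$, so $R$ may be replaced by any positive lower bound.

\subsection{Propagation of $R_n\ge q_n$}

Define
\[
s=\frac{1-\nu n}{\delta+1/n},\qquad \xi=1-\frac sn,
\qquad\text{so that}\qquad
\mu=\xi\Bigl(\delta+\frac1n\Bigr),\quad q_n=\xi\Bigl(1+\frac1n\Bigr).
\]
Insert $R=q_{n-1}$ into~\eqref{eq:ratio} and drop the term $12\mu^2$. This gives
\[
(1+n\delta)\,\omega_n(R_n-q_n)\ge(\nu n-1)(1-2\delta)+(2-p_n)\Bigl(\delta+\frac1n\Bigr)-\frac{2\delta}{n}-\nu\delta-3\delta^2,
\]
and hence
\[
n\omega_n(R_n-q_n)\ge2-p_n-(1-2\delta)s-(3+\xi)\delta .
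\]
If $s\le0$, then $p_n\le\frac{44}{27}+\frac{|s|}{20}+O(\delta)(1+|s|)$. If $\mu\le0.05$, then $p_n\le1.41$. It follows that
\begin{equation}\label{eq:self}
R_n\ge q_n\quad\text{if }s\le0,\quad\text{or if }\mu\le0.05\text{ and }s\le0.55 .
\end{equation}
The remaining indices are treated separately for small and large $\mu$.

\subsection{The range $\mu\le0.05$}

Put
\[
Y_n=n(R_n-\ell_n),\qquad v_n=(2n+1)\nu-1,\qquad
g(v)=\min\bigl\{2,\ 2.4\max(v,0)^5\bigr\}.
\]
We strengthen the induction hypothesis to include
\begin{equation}\label{eq:ramp}
Y_n\ge g(v_n).
\end{equation}
This holds for $n=8$ by Lemma~\ref{lem:initial}(iii), since $v_8<0$. Inequality~\eqref{eq:ratio} can be written as
\begin{equation}\label{eq:Y}
\omega_nY_n\ge n(2n+1)\mu\Bigl(1-\frac{\ell_{n-1}}{R}\Bigr)
+\frac{3n}{2n+3}-\alpha\Bigl(1+\frac2n\Bigr)+\frac{12\mu^2+E_n}{R}+O(\delta).
\end{equation}

\paragraph{The indices $9\le n\le11$.}
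For $n=9,10$, Lemma~\ref{lem:initial}(iv) allows $E_n=2V_3\ge2\mu+3\mu^2+O(\delta)$. Taking $R=\ell_{n-1}$ gives
\begin{align*}
Y_9&\ge0.063-1.292\mu+17.8\mu^2+O(\delta)>0.03,\\
Y_{10}&\ge0.104-1.267\mu+17.5\mu^2+O(\delta)>0.08 .
\end{align*}
Taking $R=\ell_{10}+0.008$ then gives $Y_{11}\ge0.138-1.25\mu+O(\delta)>0.07$. For these indices $g(v_n)\le g(0.15)<0.001$, so~\eqref{eq:ramp} holds.

\paragraph{The indices $n\ge12$.}
Take $R=\ell_{n-1}+g(v_{n-1})/(n-1)$. Since $g\le2$, we have $(n-1)R\le n$ and $12/R\ge11$. Moreover, $(2n+1)\mu=\omega_n+v_n$. Thus~\eqref{eq:Y} implies
\[
\omega_nY_n\ge(\omega_n+v_n)\,g(v_{n-1})+m_n+O(\delta),\qquad
m_n=0.3775-\frac{4.5}{2n+3}-\frac{2.3}{n},
\]
where we minimized over $0\le\mu\le0.05$.

The function $g$ is nondecreasing, Lipschitz, and constant for $v\ge1$. Also $v_n-v_{n-1}=2\nu\le0.1$ and $2\nu(\omega_n-1)=2\delta(1+v_n)$. Hence
\[
(\omega_n-1)\bigl(g(v_n)-g(v_{n-1})\bigr)=O(\delta).
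\]
To prove~\eqref{eq:ramp}, it is therefore enough to show that $m_n$ exceeds
\[
\Delta_n=g(v_n)-(1+v_n)\,g(v_n-0.1)
\]
by an absolute positive amount.

For $n=12,13,14$ we use $v_n\le(2n-19)/20$. Then $\Delta_n\le g(v_n)$ is less than $0.003$, $0.013$, and $0.045$, while $m_n$ is greater than $0.019$, $0.045$, and $0.068$, respectively. For $n\ge15$ we have $m_n>0.0878$. On the other hand,
\[
v^5-(1+v)(v-0.1)^5<0.0361\qquad(v\ge0.1),
\]
the maximum being attained near $v=0.71$. So $\Delta_n<0.0867$, and~\eqref{eq:ramp} follows.

\paragraph{The bound $R_n\ge q_n$.}
By~\eqref{eq:self}, we may assume $s>0.55$. Since
\[
n(q_n-\ell_n)=\xi+\frac{3n}{2n+3}-s\le2.5-s,
\]
it suffices to show $g(v_n)\ge2.5-s$. This is trivial for $s\ge2.5$.

For $0.55<s<2.5$, we have $\xi>0.7$ and $1-\xi=s/n\le s\mu/\xi\le1/(8\xi)$, so $\xi\ge0.85$. Therefore
\[
v_n=1+\nu-\frac{2s\mu}{\xi}\ge1.05-0.118s-\delta .
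\]
Bounding the convex function $2.4v^5$, $v\ge0$, from below by its tangent at $v=0.9$ gives
\[
g(v_n)\ge\min\{2,\ 2.59-0.93s+O(\delta)\}\ge2.5-s .
\]
This completes the induction for $\mu\le0.05$.

\subsection{The range $\mu\ge0.05$}

For $n\le20$, inequality~\eqref{eq:ratio} reads $R_n\ge F_n(R,\mu)+O(\delta)$, where
\[
F_n(R,\mu)=1+(2n+1)\mu-\frac{(2n-2)\mu}{R}-\frac{(1+3\mu)(n+2)}{n^2}+\frac{12\mu^2}{nR}.
\]
Starting from Lemma~\ref{lem:initial}(v), we obtain the following lower bounds for $R_n$:
\[
\begin{array}{c|ccccccccc}
n&8&9&10&11&12&13&14&15&16\\ \hline
0.05\le\mu\le0.06&.859&.866&.876&.887&.900&.917&.940&.975&1.03\\
0.06\le\mu\le0.075&.890&.906&.931&.968&1.02&&&&
\end{array}
\]
Each entry after the first is strictly below the minimum, over the indicated interval, of the quadratic $F_n(R,\cdot)$, with $R$ equal to the preceding entry. Each entry also exceeds $\ell_n$ and $(n+1)\mu$, so the induction can proceed along the row.

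At the end of either row we have
\begin{equation}\label{eq:good}
R_n\ge\max\{1,q_n\}.
\end{equation}
For $\mu\ge0.075$, this already holds at $n=8$ by Lemma~\ref{lem:initial}. All later indices satisfy $\mu n\ge0.675$, and we claim that~\eqref{eq:good} persists.

If $\nu n\ge1$, then $s\le0$, and~\eqref{eq:self} gives $R_n\ge q_n>1$. If $\nu n<1$, then $n\le20$ and $\mu n\le1+O(\delta)$. Taking $R=1$, we get
\[
R_n\ge1+3\mu-\frac{44}{27n}+O(\delta).
\]
The right-hand side exceeds $1$, because $3\mu n>2$. It also exceeds $(n+1)\mu\ge q_n$, because the difference is
\[
(1-\mu n)\Bigl(1-\frac2n\Bigr)+\frac{10}{27n}+O(\delta)>0 .
\]
Thus~\eqref{eq:good} holds for all later $n$, and Proposition~\ref{prop:large} is proved.

\end{document}
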